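# A complete set of form factors of neutral operators in the SS model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the form factor equations of the $SS$ model for neutral operators with generic mutual locality indices, in the part of the unitary regime without bound states. The solutions are created from a Pfaffian kernel by two fermions and three currents. They are linearly independent, have the character of three free bosons in each chirality, and generate all solutions of exponential growth. The simplest one is the Fateev–Lashkevich form factor of the exponential field. This reduces their multiple integrals to one-fold integrals and proves the reflection relation $b\to1/\beta-b$ for any number of particles.

## 1. Introduction

In a massive integrable theory a local operator is encoded in a solution of the form factor equations [1,2]. For a given $S$ matrix one would like to write down all solutions and compare their number with the operator content of the Lagrangian.

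For diagonal scattering the equations reduce to recursions for symmetric polynomials. In the sinh-Gordon model these were studied by Koubek and Mussardo [3]. Feigin and Lashkevich [4] constructed the descendants of the exponential fields there and proved reflection relations for them.

For particles with isotopic indices the solutions are multiple integrals, obtained by Smirnov's method [2], by bosonization [5], or by the off-shell Bethe ansatz [6,7]. The polynomials that may be inserted in these integrals were counted for the $SU(2)$ Thirring model in [8,9]. Jimbo, Miwa and Smirnov [10] generated the sine-Gordon descendants by fermions.

Less is known about the $SS$ model [11,12], whose $S$ matrix is a tensor product of two sine-Gordon ones. Smirnov [11] found the form factors of the currents and the stress tensor. Fateev and Lashkevich [13] obtained a three-parameter family, which they identified with the exponential fields, and left the descendants as their main open problem. They observed the reflection relation of [14] for one form factor, the one-particle one in the sausage limit. Ponsot [15] proposed another ansatz for some exponential fields, but could not compare it with [13]. Boundary form factors were studied in [16]. I know of no construction of the descendants or classification of the solutions for this model.

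In this paper we give both. The tools for a single sine-Gordon factor are adapted from earlier work: the integrals from [5,6], the exact forms from [10], the minimal kernels from [8,9], and the determinant formula from [17]. We prove the versions that we need. The treatment of the kinematic pole develops that of [11]. Bases made of fermions and currents appeared in [18] for the spin 1 chain and for supersymmetric sine-Gordon one-point functions. The new ingredient is a polynomial kernel that couples the two factors and whose deformations exhaust the solutions.

Sec. 2 states the equations, and Sec. 3 gives the solutions and the main theorem. Sec. 4 identifies the exponential fields, and Sec. 5 proves completeness and independence. The computations are collected in the appendices.

## 2. The model

The action is [12]
$$\mathcal S=\int d^2x\Big(\frac1{8\pi}\sum_{i=1}^3(\partial_\mu\varphi_i)^2+\frac\mu\pi\sum_\pm\cos(\alpha_1\varphi_1\pm\alpha_2\varphi_2)e^{\pm\beta\varphi_3}\Big),\qquad \alpha_1^2+\alpha_2^2-\beta^2=1 .$$
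Put $\alpha_3=-i\beta$ and $p_i=2\alpha_i^2$. We assume throughout that $p_1,p_2>1$. The spectrum is then a single quadruplet with labels $\varepsilon,\varepsilon'=\pm$, and
$$S(\theta)=-e^{i\delta_{p_1}(\theta)+i\delta_{p_2}(\theta)}R_{p_1}(\theta)\otimes R_{p_2}(\theta),\qquad 
\delta_p(\theta)=\int_0^\infty\frac{dy}y\,\frac{\sinh\frac{\pi(p-1)y}2\,\sin\theta y}{\cosh\frac{\pi y}2\,\sinh\frac{\pi py}2}.$$
With $[u]=2\sinh(u/p)$, the nonzero entries of $R_p$ are
$$R^{\pm\pm}_{\pm\pm}=1,\qquad R^{\pm\mp}_{\pm\mp}=\frac{[\theta]}{[i\pi-\theta]},\qquad R^{\mp\pm}_{\pm\mp}=\frac{[i\pi]}{[i\pi-\theta]} .$$

In [13] the field $e^{i\sum a_i\varphi_i}$ is labelled by $k_i=a_i/\alpha_i$. We also use
$$z_i=\tfrac\pi2p_ik_i,\qquad t=\sin z_3 .$$
For $ia_3=b$ we have $t=-\sin\pi\beta b$. The mutual locality matrix is $\omega=e^{i\pi(\varepsilon k_1+\varepsilon'k_2)}$, which does not depend on $k_3$.

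Write $N=2n$, $\theta_{jl}=\theta_j-\theta_l$ and $x_l=e^{\theta_l}$. A *solution* is a sequence of meromorphic functions $f_N$ on $\mathbb C^N$, with values in the subspace $\sum\varepsilon_l=\sum\varepsilon'_l=0$ of $(\mathbb C^2\otimes\mathbb C^2)^{\otimes N}$, that satisfies the four conditions below. Tensor factors are permuted together with the rapidities.

- **(F1)** $f_N(\dots,\theta_j,\theta_{j+1},\dots)=S_{j,j+1}(\theta_{j,j+1})\,f_N(\dots,\theta_{j+1},\theta_j,\dots)$.
- **(F2)** $f_N(\theta_1+2\pi i,\theta_2,\dots,\theta_N)=\omega_1\,f_N(\theta_2,\dots,\theta_N,\theta_1)$.
- **(F3)** $\operatorname{Res}_{\theta_1=\theta_2+i\pi}f_N=-i\big(1-S_{23}(\theta_{23})\cdots S_{2N}(\theta_{2N})\,\omega_2^{-1}\big)\,\mathbf c\otimes f_{N-2}(\theta_3,\dots,\theta_N)$, where $\mathbf c=\sum e_{\varepsilon\varepsilon'}\otimes e_{-\varepsilon,-\varepsilon'}$.
- **(F4)** The function $f_N\prod_{j<l}\cosh\frac{\theta_{jl}}2$ is holomorphic near $D=\{2\pi\ge\operatorname{Im}\theta_1\ge\dots\ge\operatorname{Im}\theta_N\ge0\}$. On $D$ it is bounded by $C_N\exp\big(C_N\sum|\operatorname{Re}\theta_l|\big)$.

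## 3. Polynomial kernels and integral representation

### 3.1. One sine-Gordon factor

Let $(p,k)$ be one of the pairs $(p_i,k_i)$, $i=1,2$, and assume $k\notin\mathbb Z+p^{-1}\mathbb Z$. The special functions $U,V,G,\rho$ are listed in Appendix A. Put
$$\phi_\pm(u)=\frac1{V(u)[u\pm\frac{i\pi}2]},\qquad \phi_0(u)=\frac{\phi_+(u)}{[u-\frac{i\pi}2]},$$
$$g_j(\sigma)=\prod_{l<j}\phi_+(\sigma-\theta_l)\cdot\phi_0(\sigma-\theta_j)\cdot\prod_{l>j}\phi_-(\sigma-\theta_l).$$
The function $\phi_0$ has *upper* poles at $i\pi(-\frac12+2m_1+pm_2)$, $m_1,m_2\ge0$, and *lower* poles at the opposite points. The lower poles with $m_1=0$ are absent from $\phi_+$, and the upper ones with $m_1=0$ are absent from $\phi_-$.

Let $W$ be a skew-symmetric Laurent polynomial in $X_s=e^{\sigma_s}$, $s=1,\dots,n$. The component of the vector $\Psi(W)\in(\mathbb C^2)^{\otimes N}$ with minus signs in positions $j_1<\dots<j_n$ is
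$$\Psi_{\mathbf j}(W)=e^{\frac k2\sum\theta_l}\int_{\mathcal C^n}\prod_{s=1}^n\frac{d\sigma_s}{2\pi i}\,(-1)^{j_s}e^{-k\sigma_s}g_{j_s}(\sigma_s)\prod_{s<r}[\sigma_s-\sigma_r-i\pi]\;W. \tag{3.1}$$
The contour $\mathcal C$ runs from $-\infty$ to $+\infty$, below the upper poles and above the lower ones. Expanding $W$ and the brackets in monomials makes (3.1) a finite sum of products of one-fold integrals. These converge if all powers $X^m$ in $W$ satisfy $|m-\operatorname{Re}k|<n+2/p$.

Introduce
$$P(X)=\Big(\frac iX\Big)^n\prod_l\frac{X-ix_l}{\sqrt{x_l}},\qquad \bar P(X)=\Big(\frac iX\Big)^n\prod_l\frac{X+ix_l}{\sqrt{x_l}} .$$
Equivalently, $P=\prod_l2\cosh\frac12(\sigma-\theta_l+\frac{i\pi}2)$ and $\bar P(X)=(-1)^nP(-X)$. Let $\mathcal I$ be the integrand of (3.1) without $W$, viewed as a function of one variable. By (A.1),
$$(\mathcal I\bar P)(\sigma+i\pi p)=e^{-i\pi pk}\,(\mathcal IP)(\sigma). \tag{3.2}$$
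This shift matches upper poles with upper poles and lower with lower. Hence, whenever they converge, the integrals containing an *exact form*
$$E_m=X^m\big(\bar P-e^{i\pi p(m-k)}P\big)$$
vanish.

The first and last coefficients of $E_m$ are invertible, by the assumption on $k$. So every Laurent polynomial reduces uniquely, modulo the $E_m$, to the *window* of $N$ powers $-n<m-\operatorname{Re}k\le n$. For arbitrary $W$ we define $\Psi(W)$ by first making this reduction in each variable. The definition agrees with (3.1) in its convergence range.

### 3.2. The kernels

We work in the exterior algebra of $\mathbb C[X^{\pm1}]\oplus\mathbb C[Y^{\pm1}]$, where $X$ and $Y$ refer to the first and second tensor factor. A product $w_1\wedge\dots\wedge w_r$ is identified with $\det w_s(X_{s'})$, and a function $\sum w(X)w'(Y)$ with the two-form $\sum w\wedge w'$. The subscript $n,n$ selects the part of degree $n$ in each summand.

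The following are Laurent polynomials:
$$B(X,Y)=\frac{X+Y}{X-Y}\big(P(X)\bar P(Y)-\bar P(X)P(Y)\big),$$
$$\Omega(X,X')=\frac{X-X'}{X+X'}\big(P(X)P(X')-\bar P(X)\bar P(X')\big).$$
For $m\in\mathbb Z$ define the one-forms and two-forms
$$\psi_m=e^{-iz_1}X^mP(X),\qquad \psi'_m=e^{-iz_2}Y^mP(Y),$$
$$J_m=(XX')^m\Omega(X,X'),\qquad J'_m=(YY')^m\Omega(Y,Y').$$
With formal parameters $\tau_m$, $m\ne0$, put
$$\mathcal K=e^{\sum_m\tau_m\sum_lx_l^m}\,\big(1+\psi_0+\psi_0'-2it\,\psi_0\psi_0'\big)\exp\big(\chi(XY)B+\nu J_0+\nu'J_0'\big), \tag{3.3}$$
where
$$\chi(w)=e^{-2\sum_m\tau_{2m}(-w)^m},\qquad \nu=\frac{\sin(z_1-z_2)-t}{\sin2z_1},\qquad \nu'=\frac{\sin(z_1-z_2)+t}{\sin2z_2}.$$

The solutions are labelled by formal monomials $\mathbf m=\mathbf h\,\mathbf u\,\mathbf u'$ in generators with $m\ne0$. Here $\mathbf h$ is a monomial in $h_m=\partial/\partial\tau_m$, $\mathbf u$ is a monomial in the odd $\psi_m$ and the even $J_m$, and $\mathbf u'$ is a monomial in $\psi'_m,J'_m$. Set
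$$K_n^{\mathbf m}=\big(\mathbf u\,\mathbf u'\,\mathbf h\mathcal K|_{\tau=0}\big)_{n,n},$$
$$f^{\mathbf m}_{t,2n}=(-1)^{\frac{n(n-1)}2}\gamma^n\prod_{j<l}G(\theta_{jl})\cdot\big(\Psi^{(1)}\otimes\Psi^{(2)}\big)\big(K^{\mathbf m}_n\big),\qquad \gamma=\frac{8i\sin\frac\pi{p_1}\sin\frac\pi{p_2}}{p_1p_2\,G(i\pi)}. \tag{3.4}$$
Each component is a polynomial in $t$ of degree at most $n$. The Lorentz spin is additive in $\mathbf m$: the generators $h_m,\psi_m,\psi'_m$ carry spin $m$, and $J_m,J'_m$ carry spin $2m$.

**Theorem.** *Let $p_1,p_2>1$ and $k_i\notin\mathbb Z+p_i^{-1}\mathbb Z$ for $i=1,2$.*

1. *Every $f_t^{\mathbf m}$ is a solution.*
2. *For $|\operatorname{Re}k_i|<2/p_i$, the solution $f^1_t$ is the form factor of the exponential field given in [13].*

*Moreover, there are countable sets $\mathcal E_1,\mathcal E_2\subset\mathbb C$ such that the following holds for $k_i\notin\mathcal E_i$.*

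3. *Every solution is a linear combination, finite for each particle number, of the Taylor coefficients in $t$ of the $f^{\mathbf m}_t$. In particular, up to any given number of particles it equals a finite linear combination of the $f^{\mathbf m}_t$ with various $\mathbf m$ and $t$.*
4. *For fixed $t$ outside a countable set, the $f_t^{\mathbf m}$ are linearly independent.*

The monomials with all $m>0$ have the character
$$\prod_{m>0}\frac{(1+q^m)^2}{(1-q^m)(1-q^{2m})^2}=\prod_{m>0}\frac1{(1-q^m)^3},$$
and the same holds for $m<0$. This is exactly the count of descendants of an exponential of three scalar fields.

Part 1 is proved in Appendix B, part 2 in Sec. 4, and parts 3 and 4 in Sec. 5.

## 4. Identification of form factors

### 4.1. The Fateev–Lashkevich integral

With the particles numbered in reverse order, the formula of [13, Sec. 3 and Appendix B] reads
$$\tilde C^n\,e^{\frac{k_1+k_2}2\sum\theta_l}\prod_{j<l}G(\theta_{jl})\int d^n\xi\,d^n\eta\;\mathcal W^{(1)}_{\mathbf j}(\xi)\,\mathcal W^{(2)}_{\mathbf j'}(\eta)\,\mathcal Z(\xi,\eta), \tag{4.1}$$
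where
$$\mathcal W_{\mathbf j}=\prod_{s<r}[\xi_s-\xi_r-i\pi]\prod_s\frac{(-1)^{j_s}e^{-k\xi_s}}{2\cosh\frac{\xi_s-\theta_{j_s}-i\pi/2}p}\prod_{l\le j_s}U(\xi_s-\theta_l+i\pi)\prod_{l>j_s}U(\xi_s-\theta_l-i\pi),$$
$$\mathcal Z=\sum_{A_s,A'_s=\pm}\ \prod_s(i^{-\frac12}\lambda)^{A_s}(i^{\frac12}\lambda')^{A'_s}\prod_{s<r}T_{A_sA_r}(\xi_r-\xi_s)\,T_{-A'_s,-A'_r}(\eta_r-\eta_s)\prod_{s,r}Q_{A_sA'_r}(\eta_r-\xi_s).$$
Here $\lambda,\lambda'=e^{\frac i2(z_1-z_2\pm z_3)}$, $\Sigma=(p_1+p_2)/2$, and
$$T_{AA}(y)=\tanh\tfrac y2,\qquad T_{A,-A}=iA,\qquad Q_{AA}(y)=-iA\coth\tfrac{y+iA\pi\Sigma}2,\qquad Q_{A,-A}=1 .$$
The contours separate the two series of poles of $\mathcal W$. The argument of $T_{AA}$ passes between the poles $\pm i\pi$, and $y+iA\pi\Sigma$ in $Q_{AA}$ passes between $0$ and $-2\pi i$. The constant $\tilde C$ is fixed by the residue condition.

We first sum over the signs. Schur's identity says that $\prod_{s<r}\tanh\frac{y_r-y_s}2$ is the Pfaffian of its factors, bordered by a row of ones if the number of variables is odd.

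Since $\coth\frac y2=\tanh\frac{y+i\pi}2$, the variables with a common sign $\pm$ give such a product. It is a component of $(1+e_\pm)\exp\Theta_\pm$. Here $e_\pm$ is the one-form equal to $\lambda^{\pm1}$ on $\xi$ and to $\lambda'^{\pm1}$ on $\eta$, and $\Theta_\pm$ is the two-form made of the hyperbolic tangents with the same weights.

Suppose that $n_1$ of the $A_s$ and $n_2$ of the $A'_s$ are plus. The remaining constants equal the sign of the permutation that puts the plus variables first, multiplied by
$$i^{\,n_2-n_1+n_1(n-n_1)-n_2(n-n_2)-n_1n_2+(n-n_1)(n-n_2)}(-1)^{(n-n_1)n_2}=i^{n^2}(-1)^{\frac12(n_1+n_2)(n_1+n_2+1)} .$$
Therefore
$$\mathcal Z=i^{n^2}\big((1-e_+e_-)\exp(\Theta_--\Theta_+)\big)_{n,n}. \tag{4.2}$$
The form $e_+e_-$ has only a mixed component, equal to $2it$. The components of $\Theta_--\Theta_+$ are
$$2i\sin(z_1-z_2+z_3)\tanh\tfrac{\xi-\xi'}2,\qquad 2i\sin(z_1-z_2-z_3)\tanh\tfrac{\eta-\eta'}2,$$
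$$-\sum_\pm\pm\, e^{\pm i(z_1-z_2)}\coth\tfrac{\eta-\xi\pm i\pi\Sigma}2 .$$
In each term of (4.2) a variable is coupled through poles to at most one other variable. We can therefore apply the contour rules pair by pair. Take the $\theta_l$ real and distinct. All terms converge for $|\operatorname{Re}k_i|<2/p_i$.

By (A.1), the substitution $\xi_s=\sigma_s+i\pi p/2$ turns $\mathcal W_{\mathbf j}$ into the integrand of (3.1) with a factor $e^{-iz}P(X_s)$ for each variable, up to the constant $i^{-n(N+1)}$. By (3.2), using $\xi_s=\sigma_s-i\pi p/2$ for some variable replaces its factor by $e^{iz}\bar P(X_s)$. In particular, $e_+e_-$ becomes $2it\,\psi_0\psi_0'$.

*Mixed pairs.* In the two terms substitute $\xi=\sigma\pm i\pi p_1/2$ and $\eta=\sigma'\mp i\pi p_2/2$. In both terms $\sigma'$ then runs just below $\sigma$, along a copy of $\mathcal C$. The phases cancel, and the two terms add up to $B(X,Y)$.

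*Pairs of the same kind.* For $s<r$ the function $[\sigma_s-\sigma_r-i\pi]\tanh\frac{\sigma_s-\sigma_r}2$ is regular in the strip $-\pi<\operatorname{Im}(\sigma_s-\sigma_r)<3\pi$. For $g_j$, write $\mathcal C$ as the real line plus small circles around $\theta_l-i\pi/2$ for $l\le j$ and around $\theta_l+i\pi/2$ for $l\ge j$.

Since $j_s<j_r$, the pole $\sigma_s-\sigma_r=-i\pi$ is not met on these contours. So the two terms of $\Omega$ can be integrated separately. In the $PP$ term the upper circles drop out, and both contours move down to $\operatorname{Im}\sigma=-\pi p/2$. In the $\bar P\bar P$ term they move up to $\operatorname{Im}\sigma=\pi p/2$. By (3.2), the integral of $\Omega$ equals that of $(e^{2iz}-e^{-2iz})\tanh\frac{\xi-\xi'}2$ over real $\xi,\xi'$.

Thus (4.2) may be replaced by $i^{n^2}$ times the $n,n$ component of
$$(1-2it\psi_0\psi'_0)\exp\Big(B+\frac{\sin(z_1-z_2+z_3)}{\sin2z_1}J_0+\frac{\sin(z_1-z_2-z_3)}{\sin2z_2}J'_0\Big).$$
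This component depends only on the product of the last two coefficients, and the product equals $\nu\nu'$. Collecting constants, (4.1) equals $(4\pi^2i\tilde C/\gamma)^nf^1_{t,2n}$. The residue condition makes the constant equal to one. This proves part 2.

### 4.2. Consequences

The sum of $4^n$ terms in (4.1) has become a single Pfaffian with polynomial entries:
$$K^1_n=\operatorname{Pf}\begin{pmatrix}\nu\,\Omega(X_s,X_r)&\tilde B(X_s,Y_r)\\-\tilde B(X_r,Y_s)&\nu'\,\Omega(Y_s,Y_r)\end{pmatrix},\qquad \tilde B=B-2it\,\psi_0(X)\psi'_0(Y).$$

**Corollary.** *The $2n$-particle form factor of [13] is a finite sum of products of one-fold integrals. It depends on $b$ as a polynomial of degree at most $n$ in $\sin\pi\beta b$. In particular, it is invariant under $b\to1/\beta-b$ for every $n$.*

The other $f^{\mathbf m}_t$ have the same invariance by construction.

For $n=1$ put $r=2\cosh\frac{\theta_{12}}2$ and $\bar\theta=\frac{\theta_1+\theta_2}2$. Then $P,\bar P=2i\sinh(\sigma-\bar\theta)\pm r$, so that
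$$B=-4ir\big(\cosh(\sigma-\bar\theta)+\cosh(\sigma'-\bar\theta)\big).$$
Modulo $E_0$ we have $\psi_0=-ir/\sin z_1$, and likewise for $\psi'_0$. Writing $\Phi_k=\Psi(1)$, we obtain
$$f^1_{t,2}=-2i\gamma\, r\,G(\theta_{12})\Big((\Phi_{k_1-1}+\Phi_{k_1+1})\otimes\Phi_{k_2}+\Phi_{k_1}\otimes(\Phi_{k_2-1}+\Phi_{k_2+1})-\frac{t\,r\;\Phi_{k_1}\otimes\Phi_{k_2}}{\sin z_1\sin z_2}\Big).$$
The first two terms have the structure of Ponsot's ansatz [15, Eq. (17)]. The last term supplies the dependence on $a_3$ that was missing there.

## 5. Completeness and counting

### 5.1. Minimal kernels

Fix $N$ and one tensor factor. Let $\mathcal R$ be the ring of symmetric Laurent polynomials in $x_1,\dots,x_N$. Let $\mathcal R_r$ be the larger ring of Laurent polynomials invariant under $S_r\times S_{N-r}$. The factor $(x_1\cdots x_N)^{-1/2}$ in $P$ and $\bar P$ occurs $2n$ times in $K_n^{\mathbf m}$, where it gives a unit of $\mathcal R$, so we ignore it here.

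Let $H$ be the $\mathcal R$-span of the window. Call $W\in\wedge^r\mathcal R[X^{\pm1}]$ *minimal* if it vanishes at $X_1=\pm ix_2$ when $x_1=-x_2$. For $r\le n$ define
$$\operatorname{ev}W=\frac{W(-ix_1,\dots,-ix_r)}{\prod_{s<s'\le r}(x_s-x_{s'})},\qquad \pi_r=\prod_{s\le r,\ s<l\le N}(x_s+x_l).$$
Up to units, ev sends the monomial basis of $\wedge^rH$ to the Schur polynomials $s_\lambda(x_1,\dots,x_r)$ with $\lambda$ inside the $r\times(N-r)$ rectangle. These form the standard basis of $\mathcal R_r$ over $\mathcal R$. Hence $\operatorname{ev}:\wedge^rH\to\mathcal R_r$ is an isomorphism.

**Lemma 1.** *An element $W\in\wedge^rH$ is minimal if and only if $\pi_r$ divides $\operatorname{ev}W$.*

*Proof.* Necessity is immediate from the definition and the symmetry in $x$. Conversely, take a generic point with $x_1=-x_2$. Divisibility and skew-symmetry show that $W(\pm ix_2,X_2,\dots,X_r)$ vanishes whenever $X_2,\dots,X_r$ lie among the $N$ distinct points $-ix_l$. Only $N$ consecutive powers of each variable occur, so it vanishes identically. ∎

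The minimal elements of $\wedge^nH$ therefore form a free module with a basis $W_\alpha$ of $\binom Nn$ elements.

**Lemma 2.** *Modulo exact forms, every minimal $W\in\wedge^nH$ is an $\mathcal R$-linear combination of monomials in $\psi_m$ and $J_m$, $m\in\mathbb Z$.*

*Proof.* Let $\mathcal M$ be the $\mathcal R$-algebra generated by all $X^mP$, $X^m\bar P$ and $J_m$. Its elements are minimal. Since $X^m\bar P$ is proportional to $\psi_m$ modulo $E_m$, it suffices to show that $W\in\mathcal M$.

The two-form $(X+X')J_m$ is a sum of products of one-forms from $\mathcal M$. So $\mathcal M$ contains $\Omega$ times any symmetric Laurent polynomial in $X,X'$. Multiplication by a power sum of the $X_s$ is a derivation of the exterior algebra. It follows that $\mathcal M$ is stable under multiplication by all symmetric Laurent polynomials in the $X_s$.

Let $\Xi_r$ be $J_0^{r/2}$ for even $r$ and $\psi_0J_0^{(r-1)/2}$ for odd $r$. At the points $-ix_l$ the polynomial $\bar P$ vanishes. Schur's identity then shows that $\operatorname{ev}\Xi_r$ is $\pi_r$ times a unit.

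We now use induction on $r$. Let $W\in\wedge^rH$ be minimal. By Lemma 1 and the previous two paragraphs, there is $W^*\in\mathcal M$ with $\operatorname{ev}W^*=\operatorname{ev}W$. Using $\mathcal R[X^{\pm1}]=H\oplus\bar P\,\mathcal R[X^{\pm1}]$, write
$$W^*=W+\sum_aW'_a\wedge\Pi_a .$$
Here the $\Pi_a$ are distinct nonempty monomials in the $X^m\bar P$, and the $W'_a\in\wedge H$ have degree less than $r$.

This decomposition remains direct at $x_1=-x_2$, where $\bar P(\pm ix_2)=0$. So the minimality of $W^*$ implies that of each $W'_a$. By induction $W'_a\in\mathcal M$, and hence $W\in\mathcal M$. ∎

The analytic input is proved in Appendix C.

**Lemma 3.** *The vectors $\Psi(W_\alpha)$ are holomorphic near $D$ and exponentially bounded on $D$. For $k$ outside a countable set there are constants $C\neq0$ and $C'$ such that*
$$\det\big(\Psi_{\mathbf j}(W_\alpha)\big)=C\,e^{C'\sum\theta_l}\prod_{j<l}\rho(\theta_{jl})^{\binom{N-2}{n-1}} .$$

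In particular, the inverse matrix is also holomorphic near $D$ and exponentially bounded on $D$.

### 5.2. The leading coefficient in $t$

Let $\mathbf u$ and $\mathbf u'$ have exterior degrees $r$ and $r'$, and put $\ell=\lceil(r+r')/2\rceil$. In (3.3) each power of $t$ comes with one of the two-forms $J_0$, $J'_0$, $\psi_0\psi_0'$, while $B$ carries no $t$. Hence $\deg_tK_n^{\mathbf m}\le n-\ell$ for all $n$.

For $n\ge r,r'$ the coefficient of $t^{n-\ell}$ is a nonzero multiple of
$$\mathbf h(x)\;\mathbf u\,\Xi_{n-r}\;\mathbf u'\,\Xi'_{n-r'}, \tag{5.1}$$
where $\mathbf h(x)$ is obtained from $\mathbf h$ by $h_m\mapsto\sum_lx_l^m$.

The conditions (F1)–(F4) are linear and do not involve $t$. So the coefficient of $t^{n-\ell}$ in $f_t^{\mathbf m}$ is itself a solution. It vanishes for fewer than $2n$ particles, and its $2n$-particle kernel is (5.1).

The power sums generate $\mathcal R$. Every nonzero monomial of degree $n$ in $\psi_m,J_m$, $m\in\mathbb Z$, has the form $\pm\mathbf u\,\Xi_{n-r}$. By Lemma 2, the kernels (5.1) therefore span all $c(x)\,W_\alpha\otimes W'_\beta$ with $c\in\mathcal R$, modulo exact forms.

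### 5.3. Proof of part 3

Let $f$ be a solution with $f_0=\dots=f_{N-2}=0$. By (F3), $f_N$ has no pole at $\theta_{12}=i\pi$. By (F1) it then has none at any $\theta_{jl}=i\pi$, so it is holomorphic near $D$. Using Lemma 3, write
$$f_N=\prod_{j<l}G(\theta_{jl})\sum_{\alpha,\beta}c_{\alpha\beta}(\theta)\,\Psi^{(1)}(W_\alpha)\otimes\Psi^{(2)}(W'_\beta)$$
with meromorphic coefficients.

Each basis vector, with the prefactor included, satisfies (F1) and (F2) by Appendix B.1. So the $c_{\alpha\beta}$ are symmetric and $2\pi i$-periodic in each rapidity.

Near $D$ their only possible poles are simple poles at $x_j=x_l$, coming from the zeros of $G$. A symmetric function cannot have such poles. Since $D$ covers $(\mathbb C^*)^N/S_N$, the $c_{\alpha\beta}$ are holomorphic on $(\mathbb C^*)^N$.

By (F4) and Lemma 3, $c_{\alpha\beta}\prod_{j<l}(x_j^2-x_l^2)$ grows polynomially in the $x_l^{\pm1}$. Thus $c_{\alpha\beta}\in\mathcal R$.

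By Sec. 5.2, a finite combination of Taylor coefficients of the $f_t^{\mathbf m}$ vanishes below $N$ particles and equals $f_N$ at $N$ particles. Subtract it and repeat with $N+2$. This proves the first statement of part 3. The second follows by Lagrange interpolation in $t$. ∎

### 5.4. Proof of part 4

Take finitely many monomials $\mathbf m$ and a large $n$. By Lemma 3 it suffices to show that their kernels $K^{\mathbf m}_n$ are independent modulo exact forms. This holds for all but finitely many $t$ if the leading coefficients (5.1) are independent.

The distinct $\mathbf h(x)$ are linearly independent for large $N$. So it is enough to show that the distinct $\mathbf u\,\Xi_{n-r}$ are independent over $\mathcal R$ modulo exact forms, and likewise in the second factor.

Treat $\zeta=e^{-i\pi pk}$ in $E_m$ as a free parameter. The reduction to a fixed window is rational in $\zeta$, and at $\zeta=0$ it is reduction modulo $\bar P$. If we prove independence at $\zeta=0$, it follows for all but finitely many $\zeta$.

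At $\zeta=0$ we may apply ev, which amounts to setting $\bar P=0$. Up to nonzero constants, $\mathbf u\,\Xi_{n-r}$ then becomes $\prod_sP(X_s)$ times a wedge monomial $F_{\mathbf u}$ in the forms
$$X^m\qquad\text{and}\qquad (XX')^m\frac{X-X'}{X+X'} .$$

The $F_{\mathbf u}$ are independent over $\mathbb C$. Indeed, in a supposed relation let $c$ be the largest number of two-forms in a term. Take residues at $X_2=-X_1,\dots,X_{2c}=-X_{2c-1}$. Terms with fewer two-forms disappear. The others become distinct products of a monomial symmetric function of $X_1^2,X_3^2,\dots,X_{2c-1}^2$ and an alternant in the remaining variables. Such products are independent.

Finally, write $F_{\mathbf u}=F'_{\mathbf u}\prod_{s<s'}\frac{X_s-X_{s'}}{X_s+X_{s'}}$. Then $F'_{\mathbf u}$ is a symmetric Laurent polynomial. Its degree in each variable lies in $[-M,M]$, where $M$ is the largest $|m|$ in our monomials.

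For $n\ge2M$, the $F'_{\mathbf u}$ lie, up to a common unit, in the $\mathbb C$-span of the Schur basis of $\mathcal R_n$. Independence over $\mathbb C$ therefore implies independence over $\mathcal R$.

There are countably many finite sets of monomials, so only countably many values of $k_1$, $k_2$ and $t$ are excluded. ∎

## 6. Conclusion

For $p_1,p_2>1$ and generic locality indices, the functions (3.4) generate all neutral solutions of the form factor equations of the $SS$ model. The fermions and currents produce, over each generic exponential field, a space with the character of three free bosons.

Several questions remain open. First, the theorem concerns solutions of the equations. As in [13], their identification with Lagrangian fields is conjectural, and I have not found which combination of the $f_t^{\mathbf m}$ corresponds to a given derivative monomial. Second, the exceptional sets are shown to be countable but are not determined. They include the integer $k_i$, at which the currents and the stress tensor occur. Third, charged operators and the region with bound states, which contains the sausage limit, are not treated.

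## Appendix A. Special functions

The integrals below are finite parts: the term proportional to $y^{-2}$ in the integrand is subtracted. We define
$$\log U(u)=\int_0^\infty\frac{dy}y\frac{\cos uy}{2\cosh\frac{\pi y}2\sinh\frac{\pi py}2},\qquad \log V(u)=-\int_0^\infty\frac{dy}y\frac{\sinh\frac{\pi(p-1)y}2\cos uy}{\sinh\pi y\sinh\frac{\pi py}2},$$
$$\log G(\theta)=-\int_0^\infty\frac{dy}y\frac{\big(\coth\frac{\pi p_1y}2+\coth\frac{\pi p_2y}2\big)\cos(\theta-i\pi)y}{4\cosh^2\frac{\pi y}2},$$
$$\log\rho(\theta)=\int_0^\infty\frac{dy}y\frac{\sinh\frac{\pi(2-p)y}2\cos(\theta-i\pi)y}{\sinh\pi y\sinh\frac{\pi py}2}.$$
In the notation of [13], $U(u)=W(p;u-i\pi)$ and $G(\theta)=G_{33}(-\theta)$. Combining the exponents gives
$$U(u+\tfrac{i\pi}2)U(u-\tfrac{i\pi}2)=\frac1{2\cosh(u/p)},\qquad V(u)=2\cosh\tfrac12(u\pm\tfrac{i\pi}2)\,U(u\pm\tfrac{i\pi p}2), \tag{A.1}$$
$$V(u+\tfrac{i\pi}2)V(u-\tfrac{i\pi}2)=\frac{2\sinh u}{[u]},\qquad G(u+\tfrac{i\pi}2)G(u+\tfrac{3i\pi}2)V_{p_1}(u)V_{p_2}(u)=2\cosh u, \tag{A.2}$$
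$$G(\theta)=G(2\pi i-\theta)=-e^{i\delta_{p_1}+i\delta_{p_2}}G(-\theta),\qquad \rho(\theta)=\rho(2\pi i-\theta)=\frac{[i\pi+\theta]}{[i\pi-\theta]}\rho(-\theta). \tag{A.3}$$
In particular, $V(i\pi/2)^2=p$ and
$$\phi_\pm(u)=\frac{V(u\pm i\pi)}{\pm2i\cosh u},\qquad \phi_+(u-2\pi i)=-\phi_-(u). \tag{A.4}$$

In the strip $0\le\operatorname{Im}\theta\le2\pi$, the functions $\rho(\theta)$ and $G(\theta)/\sinh\frac\theta2$ have no zeros or poles. As $|\operatorname{Re}u|\to\infty$ in a horizontal strip, $|V|$, $|\rho|$ and $|G|$ are comparable to $e^{c|\operatorname{Re}u|}$, with $c=\frac12-\frac1{2p}$, $\frac12-\frac1p$ and $\frac1{4p_1}+\frac1{4p_2}$ respectively.

## Appendix B. Check of the form factor axioms

### B.1. Exchange and cyclicity

We show that $\Psi(W)$ satisfies (F1) with $R_p$ in place of $S$, and (F2) with $e^{i\pi k\varepsilon}$ in place of $\omega$. By (A.3), this gives (F1) and (F2) for (3.4) with any kernel that is symmetric and periodic in the rapidities.

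Put $\theta=\theta_{j,j+1}$, $u_l=\sigma-\theta_l$ and $h=i\pi/2$. If $\varepsilon_j=\varepsilon_{j+1}=+$, the integrand is symmetric in $\theta_j,\theta_{j+1}$. If exactly one sign is minus, the exchange relation follows from
$$[u_j-h][i\pi-\theta]=[i\pi][u_{j+1}-h]-[\theta][u_j+h],$$
$$[u_{j+1}+h][i\pi-\theta]=[i\pi][u_j+h]-[\theta][u_{j+1}-h].$$

If both signs are minus, we use
$$[\sigma-\theta_{j+1}+h][\sigma'-\theta_j-h]-(\theta_j\leftrightarrow\theta_{j+1})=-[\theta][\sigma-\sigma'+i\pi].$$
Multiplied by $[\sigma-\sigma'-i\pi]$, this is symmetric in $\sigma,\sigma'$. Its integral against the skew-symmetric $W$ vanishes.

For cyclicity we use (A.4). If $\varepsilon_1=+$, the $n$ signs from $\phi_+\to-\phi_-$ cancel the change of $\prod(-1)^{j_s}$, and the prefactor gives $e^{i\pi k}$.

If $\varepsilon_1=-$, shift $\sigma_1$ by $2\pi i$ together with $\theta_1$, and relabel it as the last variable. The functions $\phi_\pm$ give the sign $(-1)^{(n-1)+(N-1)}$, and so does $\prod(-1)^{j_s}$. The brackets and $W$ give $(-1)^{n-1}$ each. The exponentials give $e^{-i\pi k}$, as required.

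### B.2. Poles

An upper pole of particle $l$ meets a lower pole of particle $l'$ at $\theta_{l'}-\theta_l=i\pi(-1+2m_1+pm_2)$. Here $m_1=0$ requires $l\le j\le l'$. Since $p>1$, the only pinching hyperplanes that meet $D$ are $\theta_l=\theta_{l'}+i\pi$ with $l<l'$.

On such a hyperplane, simple poles of $g_j$ pinch the contour at
$$\theta_{l'}+\tfrac{3i\pi}2\ \ (j\le l),\qquad \theta_{l'}+\tfrac{i\pi}2\ \ (l\le j\le l'),\qquad \theta_{l'}-\tfrac{i\pi}2\ \ (j\ge l').$$
At the middle point $X=ix_{l'}$, and at the two outer points $X=-ix_{l'}$.

Move the contours across the pinching poles of particle $l'$. Each integration becomes a regular integral plus evaluations at these points, whose coefficients have simple poles.

A term with two evaluations vanishes identically. Either two of the $X_s$ coincide, or exactly one of the two points is the middle one. In the second case the conditions on $j$ give $\sigma_s-\sigma_r=i\pi$ with $s<r$, so a bracket in (3.1) is zero.

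Thus $\Psi(W)$ has at most a simple pole on the hyperplane. It has none if $W$ vanishes there at $X_1=\pm ix_{l'}$. Reduction to the window preserves this last property, because the $E_m$ have it.

At a fixed distance from the pinching hyperplanes, the contours can be kept at a fixed distance from the poles. Appendix A then gives an exponential bound. After the simple poles are removed, the maximum principle extends the bound to all of $D$.

### B.3. The residue for one factor

Put $\epsilon=\theta_{12}-i\pi$ and $c(X)=2\cosh(\sigma-\theta_2)$. A hat refers to the particles $3,\dots,N$. At $\epsilon=0$ we have $P=c\hat P$ and $\bar P=c\hat{\bar P}$.

Write $cW$ for $W\prod_sc(X_s)$. Choose $w_\pm$ in the window with $w_\pm(\pm ix_2)=1$ and $w_\pm(\mp ix_2)=0$. Let $v_l=\theta_2-\theta_l+i\pi/2$. We claim that
$$\operatorname*{Res}_{\epsilon=0}\Psi(w_+\wedge cW)=\frac{(-i)^{n-1}p}{4[i\pi]}\prod_{l\ge3}\phi_-(v_l)\;(e_+\otimes e_-+e_-\otimes e_+)\otimes\hat\Psi(W), \tag{B.1}$$
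where $e_\pm$ now denote the basis vectors of $\mathbb C^2$. Since $c\hat E_m=E_m+O(\epsilon)$ and the poles are simple, we may take $W$ in its window.

Only the middle pinch contributes, and only for the variable in $w_+$ with $j=1$ or $2$. For $j=2$ it gives $\frac p{4[i\pi]\epsilon}\prod_{l\ge3}\phi_-(v_l)$. For $j=1$ it gives the opposite value, which is compensated by $(-1)^j$. The exponential factors of the first two particles cancel those of the pinched variable.

For each variable with $j\ge3$, put $u=\sigma-\theta_2$. By (A.2), the first two particles and the pinched variable contribute
$$\phi_+(u-i\pi)\,\phi_+(u)\cdot c\cdot\big(-[u+\tfrac{i\pi}2]\big)=-i .$$
This proves (B.1) for $\varepsilon_1=-\varepsilon_2$. For $\varepsilon_1=\varepsilon_2=+$ there is no middle pinch.

For $\varepsilon_1=\varepsilon_2=-$, either of the first two variables can be pinched. The opposite signs of the pinches are compensated by the sign in the wedge product. The other variable acquires the factor $-i/[u-\frac{i\pi}2]$ in one case and $+i/[u-\frac{i\pi}2]$ in the other. In both cases the pole at $u=i\pi/2$ is an upper one, because $c$ cancels the lower pole. So the contours agree and the two terms cancel.

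### B.4. Proof of part 1

Expand $K_n^{\mathbf m}=K^{(0)}+\epsilon K^{(1)}+O(\epsilon^2)$ at fixed $\theta_2,\dots,\theta_N$. At $\epsilon=0$ each of $\psi_m,\psi'_m,J_m,J'_m,B$ is divisible by $c$ in all its variables. Hence $K^{(0)}$ produces no pole, and (3.4) has at most a simple one. The same argument applies to any pair of particles, which proves (F4).

The residue comes from the double pole produced by $K^{(1)}$. By the Leibniz rule, one factor is differentiated in each term of $K^{(1)}$. Unless this factor is $B$, all the $X$ variables or all the $Y$ variables keep their factors $c$, and there is no double pole.

Decompose $\partial_\epsilon B$ in each variable according to
$$\mathbb C[X^{\pm1}]=\mathbb Cw_+\oplus\mathbb Cw_-\oplus c\,\mathbb C[X^{\pm1}] .$$
The last summand gives no double pole. The terms $w_\pm(X)w_\mp(Y)$ are absent, since $B(X,-X)=0$.

From $B(X,X)=2(\bar P\,\partial_\sigma P-P\,\partial_\sigma\bar P)$ we find
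$$B(ix_2,ix_2)=8\epsilon\,(-1)^{n-1}\prod_{l\ge3}2\cosh v_l+O(\epsilon^2).$$
The factor $\chi(-x_2^2)$ cancels the contribution of $x_1$ and $x_2$ to the first exponential in (3.3). So $w_+(X)w_+(Y)$ multiplies $c\hat K^{\mathbf m}_{n-1}$. Moving $w_+(Y)$ past the $X$ factors gives $(-1)^{n-1}$, which is absorbed by the sign in (3.4).

By (A.2) and (A.4), at $\epsilon=0$,
$$G(\theta_{1l})G(\theta_{2l})\,\phi_-^{(1)}(v_l)\,\phi_-^{(2)}(v_l)=\frac1{2\cosh v_l}.$$
Applying (B.1) to both factors, the $w_+w_+$ term contributes
$$\gamma\,\frac{p_1p_2\,G(i\pi)}{2[i\pi]_{p_1}[i\pi]_{p_2}}\;\mathbf c\otimes f_{N-2}=-i\,\mathbf c\otimes f_{N-2}.$$

For the $w_-w_-$ term we use the following consequence of B.1, valid for any constant kernel:
$$f(\theta_1,\theta_2,\theta_3,\dots)=S_{23}\cdots S_{2N}\,\omega_2^{-1}f(\theta_2+2\pi i,\theta_1,\theta_3,\dots).$$
Passing to the arguments on the right leaves $K_n^{\mathbf m}$ unchanged, reverses the sign of $\epsilon$, and interchanges $w_+$ and $w_-$. The previous computation therefore gives $+i\,S_{23}\cdots S_{2N}\,\omega_2^{-1}\,\mathbf c\otimes f_{N-2}$. The sum of the two contributions is (F3). ∎

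## Appendix C. The determinant

Here we prove Lemma 3. Its first statement follows from B.2. Put
$$d=\binom Nn,\qquad d'=\binom{N-2}{n-1},\qquad \kappa=d-\binom{N-2}n .$$
Then $\kappa-d'=d/2$ and $(N-1)d'=nd/2$.

An integer shift of $k$ only shifts the window and changes the prefactor. So we may take the window $-n<m\le n$. Let $\Delta$ be the determinant of $\Psi$ in the monomial basis of $\wedge^nH$. It is holomorphic in $k$ for $-2/p<\operatorname{Re}k<1+2/p$.

By Lemma 1, passing to the basis $W_\alpha$ multiplies $\Delta$ by a unit times the norm of $\pi_n$ over $\mathcal R$. This norm is $\prod_{j<l}(x_j+x_l)^\kappa$. Hence
$$\Delta_0=\Delta\;e^{-\frac d4\sum\theta_l}\prod_{j<l}\frac{\cosh^\kappa(\theta_{jl}/2)}{\rho(\theta_{jl})^{d'}}$$
is holomorphic near $D$.

On the neutral subspace, the exchange matrix has determinant $\big([i\pi+\theta]/[i\pi-\theta]\big)^{d'}$. By B.1 and (A.3), $\Delta_0$ is symmetric and is $2\pi i$-periodic up to a sign. It is therefore entire.

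*The function $\Delta_0$ does not depend on the rapidities.* Take $\operatorname{Re}k=\frac12$. Fix real distinct $\theta_2,\dots,\theta_N$, and let $y=\operatorname{Re}\theta_1\to\pm\infty$ with $0\le\operatorname{Im}\theta_1\le2\pi$. For $y_s=\operatorname{Re}\sigma_s$ we have
$$|g_j(\sigma_s)|\le C\exp\Big(-\big(\tfrac12+\tfrac1{2p}\big)\big(|y_s-y|+(N-1)|y_s|\big)-\tfrac1p|y_s-\operatorname{Re}\theta_j|\Big).$$
The last term ensures integrability.

The brackets in (3.1) are bounded by $C\prod_se^{(n-1)|y_s|/p}$. Together with the terms proportional to $\frac1{2p}$, they give at most $e^{-|y|/(2p)}$ per variable.

The terms proportional to $\frac12$, combined with $|X^me^{-k\sigma}|$, give at most $e^{-|y|/2}$ per variable. The one exception is $m-\frac12=(n-\frac12)\operatorname{sgn}y$, for which they give at most $1$. That power occurs in half of the columns.

The prefactor in (3.1) is compensated by $e^{-\frac d4\sum\theta_l}$. We obtain
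$$\big|\Delta\,e^{-\frac d4\sum\theta_l}\big|\le C\exp\Big(-d|y|\Big(\frac{N-1}4+\frac n{2p}\Big)\Big).$$
The remaining product in $\Delta_0$ grows with the exponent
$$(N-1)\Big(\frac\kappa2-d'\Big(\frac12-\frac1p\Big)\Big)=d\Big(\frac{N-1}4+\frac n{2p}\Big).$$
So $\Delta_0$ is bounded in $\theta_1$. By Liouville's theorem and symmetry it is independent of all the rapidities. By analyticity this holds throughout the strip in $k$.

*The constant is not identically zero in $k$.* Take real distinct rapidities and $k=\frac12-i\Lambda$ with $\Lambda\to+\infty$. Move the contours up to a line slightly above $\operatorname{Im}\sigma=\pi/2$. Only the poles $\theta_l-i\pi/2$ are crossed, and their residues dominate. Thus
$$e^{-n\pi\Lambda/2}\,\Psi_{\mathbf j}(W)=\sum_{l_1<\dots<l_n}M_{\mathbf j\mathbf l}\,e^{i\Lambda\vartheta_{\mathbf l}}\,W(-ix_{l_1},\dots,-ix_{l_n})+o(1),$$
with real $\vartheta_{\mathbf l}$ and a matrix $M$ independent of $\Lambda$.

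The function $g_j$ has these poles only for $l\le j$. Hence $M$ is triangular. Its diagonal entries are products of nonzero residues and of the nonzero numbers $[\theta_{j_s}-\theta_{j_r}-i\pi]$.

The values of the monomials $W$ form the $n$-th exterior power of an invertible Vandermonde matrix. So $\Delta\ne0$ for large $\Lambda$. The zeros of $\Delta_0$ in $k$ are therefore isolated. Taking the union over $n$ and over integer shifts of $k$ gives a countable exceptional set. ∎

## References

1. M. Karowski, P. Weisz, Nucl. Phys. B139 (1978) 455.
2. F. A. Smirnov, *Form Factors in Completely Integrable Models of Quantum Field Theory*, World Scientific, 1992.
3. A. Koubek, G. Mussardo, Phys. Lett. B311 (1993) 193.
4. B. Feigin, M. Lashkevich, arXiv:0812.4776.
5. S. Lukyanov, Commun. Math. Phys. 167 (1995) 183; Mod. Phys. Lett. A12 (1997) 2543.
6. H. Babujian, M. Karowski, arXiv:hep-th/0105178.
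7. K. K. Kozlowski, A. Simon, arXiv:2608.14365.
8. A. Nakayashiki, arXiv:math/0303192.
9. M. Jimbo, T. Miwa, E. Mukhin, Y. Takeyama, Commun. Math. Phys. 245 (2004) 551.
10. M. Jimbo, T. Miwa, F. Smirnov, arXiv:1105.6209.
11. F. A. Smirnov, arXiv:hep-th/9312039.
12. V. A. Fateev, Nucl. Phys. B473 (1996) 509.
13. V. A. Fateev, M. Lashkevich, arXiv:hep-th/0402082.
14. P. Baseilhac, V. A. Fateev, Nucl. Phys. B532 (1998) 567.
15. B. Ponsot, arXiv:hep-th/0405218.
16. M. Lashkevich, arXiv:0801.0935.
17. T. Miwa, Y. Takeyama, arXiv:math/9812096.
18. C. Babenko, F. Smirnov, arXiv:1902.07054; arXiv:1905.09602.
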